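\documentclass[a4paper,11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\Ha}{\mathcal H}
\newcommand{\m}{\mathbf m}
\newcommand{\ar}{\mathfrak a}
\newcommand{\eps}{\varepsilon}

\title[Upper bound for the junction set]{Sharp upper bound for the measure of the junction set of a stationary varifold of codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

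\begin{document}

\begin{abstract}
We determine how large the set where the sheets of a soap film meet can be, in terms of the area of the film. For a stationary integral varifold of codimension one in a closed manifold with nonnegative Ricci curvature, we bound the measure of this set, counted with a natural weight, by the square of the mass. The constant is optimal in every dimension. We also obtain a local version, an optimal integral modulus of continuity for the tangent plane, and a sharp bound for the singular set of an isoperimetric cluster.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the size of the singular set of a {\it stationary integral varifold} of dimension $N-1$ in a space of dimension $N$, that is, of a weak minimal hypersurface whose sheets are allowed to cross and to meet along edges (see Section \ref{sec.prel} for the definitions).

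For soap films and bubble clusters, which minimize area, the local structure of the edges is well understood. Regularity almost everywhere is due to Almgren \cite{Al}. Taylor \cite{Ta} proved that in $\R^3$ the sheets meet in threes along curves, and Simon \cite{SiCyl} proved the corresponding statement in every dimension, away from a set of dimension at most $N-3$; see \cite{CES} for the next stratum.
These results do not say {\it how much} edge a film of given area can have. To state this question for an arbitrary stationary integral varifold $V$, we introduce its {\it junction set}
\[
J(V)=\{x\in\spt V\,:\,\text{no tangent cone of $V$ at $x$ is a multiple of a hyperplane}\}.
\]

When $N=2$, $V$ is a geodesic net and $J(V)$ is the set of its vertices. The problem of bounding their number goes back to Gromov (see \cite{NP}), and quadratic bounds for planar nets with vertices of degree three or four were found in \cite{Mem}.
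In higher dimension the best available result is due to Naber and Valtorta \cite{NV}, who refined the quantitative stratification of Cheeger and Naber \cite{CN}. They showed that $J(V)$ is countably $(N-2)$-rectifiable. They also showed that the points at which $V$ is $\delta$-far from a hyperplane at all scales form a set whose $\Ha^{N-2}$-measure is locally bounded in terms of $\delta$ and of the mass. The constant comes from compactness arguments, which give no information on how it depends on either quantity. We are not aware of a published explicit bound for $N\ge3$.

We shall find the optimal bound. At $\Ha^{N-2}$-almost every $x\in J(V)$, each tangent cone consists of half-hyperplanes with a common boundary. The forces which they exert on this boundary are in equilibrium, so they are the sides of a convex polygon. We call $\ar(x)$ the area of this polygon, and we take the infimum if there are several tangent cones. Thus $\ar=\sqrt3/4$ at a triple junction, and $\ar=\sin\gamma$ where two sheets cross at an angle $\gamma$.
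In Section \ref{sec.proof} we prove:

\begin{thm}\label{thm.main}
Let $M$ be a closed connected Riemannian manifold of dimension $N\ge2$ with $\Ric\ge0$. Let $V$ be a stationary integral $(N-1)$-varifold in $M$, of mass $\m$. Then
\begin{equation}\label{eq.main}
\int_{J(V)}\ar\,d\Ha^{N-2}\le\frac{N-1}{2N}\,\frac{\m^2}{|M|}.
\end{equation}
\end{thm}

No stability, minimality or regularity is assumed. It follows that the set $Z(V)$ where the density of $V$ is not an integer, which contains all the triple junctions, satisfies
\[
\Ha^{N-2}(Z(V))\le\frac{2(N-1)}{\sqrt3\,N}\,\frac{\m^2}{|M|}.
\]
In every dimension there is a partition of a flat torus for which both inequalities are equalities (Corollary \ref{cor.Z}).

The local form of the estimate also controls the oscillation of the tangent plane, at every scale. We write $\mu$ for the weight measure of $V$ and $P_x$ for the orthogonal projection on its tangent plane at $x$.

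\begin{thm}\label{thm.local}
Let $V$ be an integral $(N-1)$-varifold in $B_1\subset\R^N$, of finite mass $\m$ and with mean curvature bounded by $\Lambda$. Then, with $C=C(N,\Lambda)$,
\begin{equation}\label{eq.local}
\int_{J(V)\cap B_{1/2}}\ar\,d\Ha^{N-2}\le C\,\m^2,
\end{equation}
and, for every $r>0$,
\begin{equation}\label{eq.tilt}
\iint_{\{x,y\in B_{1/2},\ |x-y|<r\}}|P_x-P_y|^2\,d\mu(x)\,d\mu(y)\le C\,\m^2\,r^{N}.
\end{equation}
\end{thm}

The usual area bounds give \eqref{eq.tilt} with $r^{N-1}$ in place of $r^N$. The additional power says that the tangent plane has half a derivative in $L^2$, in the sense of Besov spaces. A single triple junction shows that this is best possible. Decay of the tilt-excess at almost every point is known from the work of Brakke \cite{Br} and Menne \cite{Men}; the point of \eqref{eq.tilt} is that it is uniform among all varifolds of given mass.

We stress that \eqref{eq.main} and \eqref{eq.local} say nothing about singular points with a flat tangent cone of higher multiplicity. Also, the weight $\ar$ cannot be dropped from \eqref{eq.local}: a small piece of an Enneper surface of high order crosses its tangent plane along arbitrarily many lines.

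For the proofs, let $\nu$ be the unit normal of $V$. We mollify the tensor-valued measure $\nu\otimes\nu\,\mu$ at scale $\eps$, and we consider the second elementary symmetric function $Q$ of the eigenvalues of the result. This function is nonnegative, and we show that:
\begin{itemize}
\item[i)] as $\eps\to0$, it concentrates on $J(V)$ with density at least $\ar$;
\item[ii)] its integral is bounded by the square of the mass, because stationarity makes $\nu\otimes\nu\,\mu$ orthogonal to all Hessians with respect to $Q$.
\end{itemize}
Item i) is proved in Section \ref{sec.conc}, by a blow-up which reduces it to the plane.

The ingredients have a long history. Viewing a planar net as the Hessian of a convex function is Maxwell's idea \cite{Max}, and for the normal fan of a polytope our estimate reduces to one of Minkowski's quadratic inequalities \cite{Sch}. For smooth fields in flat space, item ii) is Tartar's inequality for divergence-free matrices \cite{Tar}. Related inequalities for positive divergence-free tensors are due to Serre \cite{Se}, who applied them to singular tensors in order to estimate collisions of hard spheres. Integrating Bochner's formula for a potential of a minimal hypersurface is the method of Reilly \cite{Rei} and of Choi and Wang \cite{CW}.

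Section \ref{sec.cons} collects some consequences. The main one is a sharp bound for the singular set of an isoperimetric cluster in $\R^N$, in which equality forces all the interfaces to be spherical or flat (Theorem \ref{thm.cluster}).

\section{Preliminaries and basic definitions}\label{sec.prel}

Throughout, the ambient space is either a smooth closed connected Riemannian manifold $(M,g)$ of dimension $N\ge 2$, or an open subset of $\R^N$. We write $|\cdot|$ for volume and $\omega_k$ for the volume of the unit ball of $\R^k$, with $\omega_0=1$. We refer to \cite{All,SiBook} for varifolds.

An {\it integral $(N-1)$-varifold} $V$ is given by a countably $(N-1)$-rectifiable set $\Sigma$ and a locally integrable multiplicity $\theta$ with positive integer values. Its weight is $\mu=\theta\,\Ha^{N-1}\llcorner\Sigma$, and its mass $\m$ is the total measure of $\mu$. A unit normal $\nu$ is defined $\mu$-almost everywhere up to sign, so the measure
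\[
A=\nu\otimes\nu\,\mu
\]
is well defined. Let $\Div_\Sigma X=\Div X-\langle\nabla_\nu X,\nu\rangle$. We say that $V$ has {\it mean curvature bounded by} $\Lambda$ if there is a vector field $H$ with $|H|\le\Lambda$ such that
\[
\int\Div_\Sigma X\,d\mu=-\int\langle H,X\rangle\,d\mu
\]
for all smooth compactly supported $X$. If $H=0$, then $V$ is {\it stationary}.

For such varifolds the monotonicity formula gives
\begin{equation}\label{eq.mono}
\mu(B_r(x))\le C\,\m\,r^{N-1}.
\end{equation}
In a closed manifold this holds for all balls, with $C=C(M,\Lambda)$. In $B_1\subset\R^N$ it holds for $x\in B_{7/8}$ and $r\le1/8$, with $C=C(N,\Lambda)$. Moreover, the density $\Theta(x)$ exists everywhere, and every sequence of blow-ups at $x\in\spt V$ subconverges to a stationary integral cone of density $\Theta(x)$, called a {\it tangent cone}.

A {\it book} is a cone in $\R^N$ which, after a rotation, is the sum of finitely many half-hyperplanes $\{t\xi_k:t\ge0\}\times\R^{N-2}$ with multiplicities $\theta_k$. Here the $\xi_k\in\R^2$ are distinct unit vectors, not all parallel, the $\theta_k$ are positive integers, and
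\[
\sum_k\theta_k\xi_k=0.
\]
Every stationary integral cone which is invariant along an $(N-2)$-plane is either a book or a multiple of a hyperplane. To a book $\mathbf C$ we associate the convex polygon $K(\mathbf C)\subset\R^2$ whose sides have outer normals $\xi_k$ and lengths $\theta_k$. It is unique up to translations, and its perimeter is twice the density of $\mathbf C$.

We use the following case of the structure theorem of \cite{NV}.

\begin{thm}[Naber--Valtorta]\label{thm.NV}
Let $V$ be an integral $(N-1)$-varifold with bounded mean curvature. Then $J(V)$ is countably $(N-2)$-rectifiable. At $\Ha^{N-2}$-almost every $x\in J(V)$, every tangent cone is invariant along an $(N-2)$-plane, and is therefore a book.
\end{thm}

At these points we define
\[
\ar(x)=\inf\{|K(\mathbf C)|\,:\,\mathbf C\text{ is a tangent cone of $V$ at }x\}.
\]
Integrals of $\ar$ may be read as upper integrals, so that we do not have to discuss its measurability.

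For symmetric $2$-tensors $S$ and $T$ we set
\[
Q(S,T)=\tfrac12\big(\tr S\,\tr T-\langle S,T\rangle\big),\qquad Q(S)=Q(S,S).
\]
If $S$ has eigenvalues $\lambda_i$, then $Q(S)=\sum_{i<j}\lambda_i\lambda_j$. In particular $Q(S)\ge0$ when $S\ge0$. Writing $S^\circ$ for the trace-free part of $S$, we have
\begin{align}
Q(S)&=\tfrac{N-1}{2N}(\tr S)^2-\tfrac12|S^\circ|^2,\label{eq.Q1}\\
2Q(\nu\otimes\nu,\nabla^2u)&=\Div_\Sigma\nabla u.\label{eq.Q2}
\end{align}

Finally we define the mollification. Fix a smooth radial function $\rho\ge0$ on $\R^N$, with integral one, which is positive exactly on the open unit ball. On $M$, for $\eps$ smaller than the injectivity radius, put
\[
k_\eps(x,y)=\frac{\rho(\eps^{-1}\exp_x^{-1}y)}{\eps^N j(x,y)}\quad\text{if }d(x,y)<\eps,
\]
and $k_\eps=0$ otherwise. Here $j(x,y)$ is the Jacobian of $\exp_x$ at $\exp_x^{-1}y$, so that $\int k_\eps(x,y)\,dy=1$. Let $\tau_{xy}$ be the parallel transport from $x$ to $y$ along the shortest geodesic. For a function or tensor field $S$, and for the measure $A$, we define
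\[
(\mathcal K_\eps S)(x)=\int k_\eps(x,y)\,\tau_{xy}^{-1}S(y)\,dy,\qquad
A_\eps(y)=\int k_\eps(x,y)\,\tau_{xy}(\nu\otimes\nu)\,d\mu(x).
\]
The field $A_\eps$ is smooth and nonnegative, hence $Q(A_\eps)\ge0$. Parallel transport preserves traces and scalar products, so
\begin{equation}\label{eq.adj}
\int_M\tr A_\eps=\m,\qquad\int_MQ(A_\eps,S)=\int Q(\nu\otimes\nu,\mathcal K_\eps S)\,d\mu.
\end{equation}
In flat space both operations are the convolution with $\rho_\eps=\eps^{-N}\rho(\cdot/\eps)$.

\section{Concentration at the junctions}\label{sec.conc}

This section is devoted to the following lemma.

\begin{lem}\label{lem.conc}
Let $V$ be an integral $(N-1)$-varifold with bounded mean curvature, and let $U$ be a relatively compact open subset of the ambient space. Then
\[
\int_{J(V)\cap U}\ar\,d\Ha^{N-2}\le\liminf_{\eps\to0}\int_UQ(A_\eps).
\]
\end{lem}

It rests on two statements. The first is an estimate for books, and the second transfers it to almost every point of $J(V)$. For $R>1$ we abbreviate $c_R=\omega_{N-2}(R^2-R)^{(N-2)/2}$.

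\begin{lem}\label{lem.book}
Let $\mathbf C$ be a book of density $\Theta$, and let $A_{\mathbf C}$ be the associated tensor-valued measure. Then, for every $R>1$,
\[
\int_{B_R}Q(\rho*A_{\mathbf C})\ge c_R\Big(|K(\mathbf C)|-\frac{2\Theta^2}{\sqrt R}\Big).
\]
\end{lem}

\begin{lem}\label{lem.point}
If every tangent cone of $V$ at $x$ is a book, then, for every $R>1$,
\[
\liminf_{\eps\to0}\,\eps^{2-N}\int_{B_{R\eps}(x)}Q(A_\eps)\ge c_R\Big(\ar(x)-\frac{2\Theta(x)^2}{\sqrt R}\Big).
\]
\end{lem}

We first show how Lemma \ref{lem.conc} follows.

\begin{proof}[Proof of Lemma \ref{lem.conc}]
Let $L$ be the lower limit in the statement, and let $\eps_j\to0$ be a sequence which realizes it. For $R=2,3,\dots$ consider the nonnegative Borel function
\[
G_R(x)=\liminf_{j\to\infty}\frac1{\omega_{N-2}(R\eps_j)^{N-2}}\int_{B_{R\eps_j}(x)}Q(A_{\eps_j}).
\]
By Theorem \ref{thm.NV}, $J(V)\cap U$ is, up to an $\Ha^{N-2}$-null set, a countable union of disjoint compact subsets of $(N-2)$-dimensional $C^1$ submanifolds. Let $E$ be the union of finitely many of these pieces. As $r\to0$, a ball of radius $r$ meets at most one piece, and inside the ball this piece lies on a graph of slope $o(1)$ in normal coordinates. Hence
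\[
\sup_y\Ha^{N-2}(E\cap B_r(y))\le(1+o(1))\,\omega_{N-2}r^{N-2}.
\]
For large $j$, the $R\eps_j$-neighborhood of $E$ is contained in $U$. Since $Q(A_{\eps_j})\ge0$, Fubini's theorem gives
\[
\int_E\Big(\int_{B_{R\eps_j}(x)}Q(A_{\eps_j})\Big)d\Ha^{N-2}(x)\le(1+o(1))\,\omega_{N-2}(R\eps_j)^{N-2}\int_UQ(A_{\eps_j}).
\]
By Fatou's lemma, $\int_EG_R\,d\Ha^{N-2}\le L$. Letting $E$ increase, we get
\[
\int_{J(V)\cap U}G_R\,d\Ha^{N-2}\le L.
\]
By Theorem \ref{thm.NV} and Lemma \ref{lem.point}, $\ar\le\liminf_{R\to\infty}G_R$ almost everywhere on $J(V)\cap U$. A second application of Fatou's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.book}]
Let $K=K(\mathbf C)$, and let $h(z)=\max_{q\in K}q\cdot z$ be its support function. The gradient of $h$ is constant in each sector between two consecutive rays $\R_+\xi_k$. Across $\R_+\xi_k$ it jumps by the corresponding side of $K$. Therefore
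\[
\nabla^2h=\sum_k\theta_k\,\xi_k^\perp\otimes\xi_k^\perp\,\Ha^1\llcorner\R_+\xi_k .
\]
In other words, $A_{\mathbf C}$ is the distributional Hessian of $(z,t)\mapsto h(z)$ on $\R^2\times\R^{N-2}$. Let $\bar\rho(z)=\int\rho(z,t)\,dt$ and $w=\bar\rho*h$. Then $w$ is smooth and convex, and
\[
Q(\rho*A_{\mathbf C})(z,t)=\det\nabla^2w(z).
\]

Let $s>0$, and let $q\in K$ have distance greater than $\Theta/s$ from $\partial K$. By Jensen's inequality $w\ge h$, so
\[
w(z)-q\cdot z\ge h(z)-q\cdot z>\Theta\qquad\text{for }|z|=s.
\]
On the other hand, $K$ has perimeter $2\Theta$, hence diameter at most $\Theta$. As $\bar\rho$ is even and supported in the closed unit disc,
\[
w(0)=\int\bar\rho(z)\,\big(h(z)-q\cdot z\big)\,dz\le\Theta.
\]
Thus $w(z)-q\cdot z$ has a minimum in the open disc $D_s$ of radius $s$, and $q\in\nabla w(D_s)$. The points of $K$ within distance $\Theta/s$ from $\partial K$ fill an area of at most $2\Theta\cdot\Theta/s$. The area formula now gives
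\[
\int_{D_s}\det\nabla^2w\ge|\nabla w(D_s)|\ge|K|-\frac{2\Theta^2}s.
\]
We take $s=\sqrt R$ and observe that $B_R$ contains the product of $D_s$ with the $(N-2)$-dimensional ball of radius $\sqrt{R^2-R}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.point}]
Take $\eps_j\to0$ realizing the lower limit. Use normal coordinates at $x$, dilated by the factor $\eps_j^{-1}$. Along a subsequence, the rescaled varifolds converge to a tangent cone $\mathbf C$. The rescaled metrics converge smoothly to the Euclidean one, and so do the corresponding kernels and parallel transports. By the definition of varifold convergence,
\[
\eps_jA_{\eps_j}(\exp_x\eps_jz)\to(\rho*A_{\mathbf C})(z)\qquad\text{for every }z\in\R^N.
\]
Since $Q$ is quadratic and $Q(A_{\eps_j})\ge0$, Fatou's lemma shows that the lower limit is at least $\int_{B_R}Q(\rho*A_{\mathbf C})$. The cone $\mathbf C$ is a book of density $\Theta(x)$ with $|K(\mathbf C)|\ge\ar(x)$, so Lemma \ref{lem.book} applies.
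\end{proof}

\section{Proof of the upper bounds}\label{sec.proof}

We start with an identity for smooth fields, and with an estimate for the commutator of $\mathcal K_\eps$ and the Hessian.

\begin{lem}\label{lem.identity}
Let $S$ be a smooth symmetric $2$-tensor field on a closed connected manifold $M$, and let $c$ be the mean value of $\tr S$. Let $u$ be the solution with mean zero of $\Delta u=\tr S-c$, and put $T=S-\nabla^2u-\frac cNg$. Then
\begin{equation}\label{eq.identity}
\int_M\Big(Q(S)+\frac12|T|^2+\frac12\Ric(\nabla u,\nabla u)\Big)=\frac{N-1}{2N}\,c^2|M|+2\int_MQ(S,\nabla^2u).
\end{equation}
\end{lem}

\begin{proof}
The tensor $S-\nabla^2u$ has trace $c$ and trace-free part $T$. By \eqref{eq.Q1},
\[
Q(S)-2Q(S,\nabla^2u)+Q(\nabla^2u)=\frac{N-1}{2N}c^2-\frac12|T|^2.
\]
We integrate, and use Bochner's formula in the form
\[
2\int_MQ(\nabla^2u)=\int_M\big((\Delta u)^2-|\nabla^2u|^2\big)=\int_M\Ric(\nabla u,\nabla u).\qedhere
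\]
\end{proof}

\begin{lem}\label{lem.comm}
There is $C=C(M)$ such that, for all smooth $u$ and all small $\eps$,
\[
\|\mathcal K_\eps\nabla^2u-\nabla^2\mathcal K_\eps u\|_\infty\le C\big(\eps^2\|\nabla^2u\|_\infty+\eps\|\nabla u\|_\infty\big).
\]
\end{lem}

\begin{proof}
Fix $x\in M$ and a unit vector $e\in T_xM$, and let $\gamma(s)=\exp_x(se)$. For $v\in T_xM$ with $|v|\le1$, let $v(s)$ be its parallel extension along $\gamma$, and put $\sigma_v(s)=\exp_{\gamma(s)}(\eps v(s))$. Since $\rho$ is radial,
\[
\mathcal K_\eps u(\gamma(s))=\int_{T_xM}\rho(v)\,u(\sigma_v(s))\,dv.
\]
Differentiating twice at $s=0$, we find
\[
\nabla^2\mathcal K_\eps u(e,e)=\int_{T_xM}\rho(v)\Big(\nabla^2u\big(\sigma_v'(0),\sigma_v'(0)\big)+\big\langle\nabla u,D_s\sigma_v'(0)\big\rangle\Big)dv.
\]
We have $\sigma_v'(0)=Y(1)$, where $Y$ is the Jacobi field along $t\mapsto\exp_x(t\eps v)$ with $Y(0)=e$ and $D_tY(0)=0$. The Jacobi equation gives $|D_t^2Y|\le C\eps^2|Y|$. Hence $|Y(1)-\tau e|\le C\eps^2$, where $\tau$ is the parallel transport from $x$ to $\sigma_v(0)$.
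The vector $D_s\sigma_v'(0)$ depends smoothly on $(x,e,\eps v)$. It vanishes when $\eps v=0$, because $\gamma$ is a geodesic, so its norm is at most $C\eps$.
Since
\[
(\mathcal K_\eps\nabla^2u)(e,e)=\int_{T_xM}\rho(v)\,\nabla^2u(\tau e,\tau e)\,dv,
\]
the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
We apply Lemma \ref{lem.identity} with $S=A_\eps$, and we write $u_\eps$, $T_\eps$ for $u$, $T$. By \eqref{eq.adj}, $c=\m/|M|$. We claim that the last term of \eqref{eq.identity} tends to zero with $\eps$.

By \eqref{eq.Q2} and stationarity, $\int Q(\nu\otimes\nu,\nabla^2\mathcal K_\eps u_\eps)\,d\mu=0$. Together with \eqref{eq.adj}, this gives
\begin{equation}\label{eq.error}
\int_MQ(A_\eps,\nabla^2u_\eps)=\int Q\big(\nu\otimes\nu,\,\mathcal K_\eps\nabla^2u_\eps-\nabla^2\mathcal K_\eps u_\eps\big)\,d\mu.
\end{equation}
In the rest of this proof, constants may depend on $M$ and $\m$. Let
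\[
f_\eps=\tr A_\eps=\int k_\eps(x,\cdot)\,d\mu(x).
\]
By \eqref{eq.mono}, $0\le f_\eps\le C\eps^{-1}$ and $|\nabla f_\eps|\le C\eps^{-2}$. As $\int f_\eps=\m$, interpolation yields
\[
\|f_\eps\|_{C^{0,1/2}}\le C\eps^{-3/2},\qquad\|f_\eps\|_{L^{2N}}\le C\eps^{-1+\frac1{2N}}.
\]
The Schauder estimates, the $W^{2,2N}$ estimates and the Sobolev embedding then give
\[
\|\nabla^2u_\eps\|_\infty\le C\eps^{-3/2},\qquad\|\nabla u_\eps\|_\infty\le C\eps^{-1+\frac1{2N}}.
\]
By Lemma \ref{lem.comm}, the right-hand side of \eqref{eq.error} is $O(\eps^{1/(2N)})$, which proves the claim. We have shown that
\begin{equation}\label{eq.key}
\lim_{\eps\to0}\int_M\Big(Q(A_\eps)+\frac12|T_\eps|^2+\frac12\Ric(\nabla u_\eps,\nabla u_\eps)\Big)=\frac{N-1}{2N}\,\frac{\m^2}{|M|}.
\end{equation}
The second and third terms on the left are nonnegative, so Lemma \ref{lem.conc} with $U=M$ gives \eqref{eq.main}.
\end{proof}

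\begin{remark}
The sign of the curvature was not used to obtain \eqref{eq.key}. By \eqref{eq.mono}, $\int_{B_r(x)}f_\eps\le C(M)\,\m\,r^{N-1}$ for all balls. The Green function of $M$ is bounded in absolute value by $C(M)\,d^{3/2-N}$. Summing over dyadic annuli we get $\|u_\eps\|_\infty\le C(M)\,\m$, and thus $\int|\nabla u_\eps|^2\le C(M)\,\m^2$. Therefore, on an arbitrary closed manifold,
\[
\int_{J(V)}\ar\,d\Ha^{N-2}\le C(M)\,\m^2.
\]
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm.local}]
Here constants depend only on $N$ and $\Lambda$. We regard $B_1$ as a subset of the torus $\T=\R^N/4\Z^N$. Fix $\eta\in C_c^\infty(B_{7/8})$ with $0\le\eta\le1$ and $\eta=1$ on $B_{3/4}$. For $\eps\le1/8$, let
\[
S_\eps=\rho_\eps*(\eta A).
\]
Then $S_\eps\ge0$, $\int_\T|S_\eps|\le\m$, and $S_\eps=A_\eps$ on $B_{1/2}$.

By \eqref{eq.mono}, the restriction of $\mu$ to $B_{7/8}$ gives measure at most $C\m\,r^{N-1}$ to every ball of radius $r$. The trace inequality of Meyers and Ziemer \cite{MZ} states that then
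\[
\int_{B_{7/8}}|f|\,d\mu\le C\m\int_{\R^N}|\nabla f|\qquad\text{for all }f\in C^1_c(\R^N).
\]
Let $\psi\in C^\infty(\T)$. We apply this to the partial derivatives of $\psi$, multiplied by a cutoff function. These derivatives have mean zero on $\T$, so Poincar\'e's inequality gives
\[
\int_{B_{7/8}}|\nabla\psi|\,d\mu\le C\m\int_\T|\nabla^2\psi|.
\]
Testing the first variation with $\eta\nabla\psi$, we deduce
\begin{equation}\label{eq.almost}
\Big|\int\eta\,\Div_\Sigma\nabla\psi\,d\mu\Big|=\Big|\int(\eta H+P_x\nabla\eta)\cdot\nabla\psi\,d\mu\Big|\le C\m\int_\T|\nabla^2\psi|.
\end{equation}

Now apply Lemma \ref{lem.identity} to $S_\eps$ on $\T$. We have $0\le c\,|\T|\le\m$ and $\nabla^2u=S_\eps-T-\frac cNI$. By \eqref{eq.Q2}, and by \eqref{eq.almost} with $\psi=\rho_\eps*u$,
\[
2\int_\T Q(S_\eps,\nabla^2u)\le C\m\int_\T|\nabla^2u|\le C\m^2+C\m\int_\T|T|\le C\m^2+\frac12\int_\T|T|^2.
\]
The last term is absorbed by the left-hand side of \eqref{eq.identity}. Hence
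\begin{equation}\label{eq.uniform}
\int_\T Q(S_\eps)\le C\m^2\qquad\text{for every }\eps\le1/8.
\end{equation}
Since $Q(S_\eps)\ge0$, Lemma \ref{lem.conc} with $U=B_{1/2}$ gives \eqref{eq.local}.

To prove \eqref{eq.tilt}, note that
\[
Q(\nu_x\otimes\nu_x,\nu_y\otimes\nu_y)=\tfrac12\big(1-(\nu_x\cdot\nu_y)^2\big)=\tfrac14|P_x-P_y|^2.
\]
Therefore
\[
\int_\T Q(S_\eps)=\frac14\iint(\rho_\eps*\rho_\eps)(x-y)\,|P_x-P_y|^2\,\eta(x)\eta(y)\,d\mu(x)\,d\mu(y).
\]
The function $\rho*\rho$ has a positive lower bound on the unit ball. Thus \eqref{eq.uniform} with $\eps=r$ gives \eqref{eq.tilt} for $r\le1/8$. For larger $r$ the estimate is trivial.
\end{proof}

\section{Consequences}\label{sec.cons}

\subsection{Points of non-integer density, and optimality of the constant}
Recall that $Z(V)$ is the set of points where $\Theta$ is not an integer. It is contained in $J(V)$.

\begin{cor}\label{cor.Z}
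Under the assumptions of Theorem \ref{thm.main},
\begin{equation}\label{eq.Z}
\Ha^{N-2}(Z(V))\le\frac{2(N-1)}{\sqrt3\,N}\,\frac{\m^2}{|M|}.
\end{equation}
For every $N\ge2$ there is a nonzero $V$ in a flat torus which gives equality in both \eqref{eq.main} and \eqref{eq.Z}.
\end{cor}

We need an elementary fact, which is a special case of the results of \cite{BKM}.

\begin{lem}\label{lem.odd}
A convex polygon with sides of integer length and odd perimeter has area at least $\sqrt3/4$.
\end{lem}

\begin{proof}
Let $n$ be the perimeter. We view the polygon as a convex $n$-gon with unit sides, allowing straight angles. A limit of such $n$-gons cannot be a segment: it would cover twice a segment of integer length, while $n$ is odd. So there is one of least area.

Suppose that it has at least four genuine corners, and consider the quadrilateral spanned by four of them. We flex this quadrilateral, moving rigidly the parts of the polygon cut off by its sides. Small flexes preserve convexity. Let $a,b,c,d$ be the sides of the quadrilateral, and let $\alpha,\beta$ be two opposite angles. By Bretschneider's formula, the square of its area is a constant minus $abcd\cos^2\frac{\alpha+\beta}2$. The angle $\frac{\alpha+\beta}2\in(0,\pi)$ varies strictly monotonically along the flex, and $\cos^2$ has no local maximum in $(0,\pi)$. So the area can be decreased, a contradiction.

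The minimizer is therefore a triangle with integer sides. By Heron's formula its area $F$ satisfies $16F^2\ge3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.Z}]
At almost every $x\in Z(V)$, the polygon of each tangent cone has integer sides and odd perimeter $2\Theta(x)$. So $\ar(x)\ge\sqrt3/4$, and \eqref{eq.Z} follows from \eqref{eq.main}.

For the example, consider the lattice in $\{x\in\R^{N+1}:\sum x_i=0\}$ generated by the unit vectors $(e_i-e_j)/\sqrt2$. Its Voronoi cell is
\[
D=\{x\,:\,x_i-x_j\le1/\sqrt2\ \text{ for all }i,j\}.
\]
Two facets of $D$ meet in codimension two exactly when they have the same $i$ or the same $j$, and then the dihedral angle is $2\pi/3$. Hence the facets of the tiling meet in threes at equal angles. They define a stationary varifold $V$ of multiplicity one in the quotient torus $M$.

All facets are at distance $1/2$ from the origin. Decomposing $D$ into pyramids, we get $\m=\frac12\Ha^{N-1}(\partial D)=N|M|$. Within a facet $F$, every $(N-2)$-face is at distance $\frac12\tan\frac\pi6=\frac1{2\sqrt3}$ from the projection of the origin. So the relative boundary of $F$ has measure $2\sqrt3(N-1)\Ha^{N-1}(F)$. Each $(N-2)$-face lies on three facets, and therefore
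\[
\Ha^{N-2}(Z(V))=\frac{2(N-1)}{\sqrt3}\,\m=\frac{2(N-1)}{\sqrt3\,N}\,\frac{\m^2}{|M|}.\qedhere
\]
\end{proof}

On flat tori, equality forces all the cells to be convex.

\begin{pro}
Let $M$ be a flat torus, and suppose that equality holds in \eqref{eq.main}. Then the lift of $A$ to $\R^N$ is the Hessian of a convex function, and every component of the complement of the lift of $\spt V$ is convex.
\end{pro}

\begin{proof}
By \eqref{eq.key} and Lemma \ref{lem.conc}, $T_\eps\to0$ in $L^2$. Let $u$ be the distribution with mean zero which solves $\Delta u=\mu-c$. Then $T_\eps=\rho_\eps*(A-\nabla^2u-\frac cNI)$, so $A$ is the Hessian of $w=u+\frac c{2N}|x|^2$. As $A\ge0$, $w$ is a convex function.
On a component $\Omega$ of the complement of the support, $w$ agrees with an affine function $\ell\le w$. The interior of $\{w=\ell\}$ is convex, contains $\Omega$, and is disjoint from the support. Hence it equals $\Omega$.
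\end{proof}

For cones we obtain a bound which does not depend on the dimension.

\begin{cor}
Let $N\ge3$, and let $\mathbf C$ be a stationary integral $(N-1)$-dimensional cone in $\R^N$, with density $\Theta$ at its vertex. Then
\[
\frac{\Ha^{N-2}(Z(\mathbf C)\cap B_1)}{\omega_{N-2}}\le\frac2{\sqrt3}\,\Theta^2.
\]
\end{cor}

\begin{proof}
Let $d=N-1$. The link $V$ of $\mathbf C$ is a stationary integral varifold in $\Sp^d$, of mass $\Theta|\Sp^{d-1}|$. Away from the vertex, $Z(\mathbf C)$ is the cone over the rectifiable set $Z(V)$. So the left-hand side equals $\Ha^{d-2}(Z(V))/|\Sp^{d-2}|$. We apply \eqref{eq.Z} in $\Sp^d$ and observe that, by the logarithmic convexity of $\Gamma$,
\[
\frac{d-1}d\,\frac{|\Sp^{d-1}|^2}{|\Sp^d|\,|\Sp^{d-2}|}=\frac{\Gamma(\frac{d+1}2)^2}{\Gamma(\frac d2)\,\Gamma(\frac d2+1)}\le1.\qedhere
\]
\end{proof}

\subsection{The singular set of an isoperimetric cluster}
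Let $\E=\{E_1,\dots,E_m\}$ be an {\it isoperimetric cluster} in $\R^N$. This is a family of disjoint sets of finite positive volume which minimizes the total area of the interfaces, including those with the exterior $E_0$, among all families with the same volumes. We recall some standard facts, for which see \cite[Chapters 29--30]{Ma} and \cite{CLM}.

The sets $E_1,\dots,E_m$ are bounded. The interfaces are smooth hypersurfaces, and their union $\Sigma$ defines a multiplicity one varifold $V$ with bounded mean curvature. There are {\it pressures} $p_1,\dots,p_m\in\R$ such that
\begin{equation}\label{eq.pressure}
\int\Div_\Sigma X\,d\mu=\sum_{i=1}^mp_i\int_{E_i}\Div X
\end{equation}
for every smooth vector field $X$; we set $p_0=0$. Every tangent cone of $V$ is the multiplicity one varifold of a perimeter-minimizing conical partition, and a point with a flat tangent cone belongs to $\Sigma$.

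Thus $\sing\E:=\overline\Sigma\setminus\Sigma$ coincides with $J(V)$. The only minimizing book consists of three half-hyperplanes at equal angles, so $\ar=\sqrt3/4$ almost everywhere on $\sing\E$. We write $P(E_i)$ for the perimeter of $E_i$.

\begin{thm}\label{thm.cluster}
Every isoperimetric cluster in $\R^N$, $N\ge2$, satisfies
\begin{equation}\label{eq.cluster}
\frac{\sqrt3}2\,\Ha^{N-2}(\sing\E)\le\sum_{i=1}^m\Big(p_iP(E_i)-\frac N{N-1}\,p_i^2\,|E_i|\Big).
\end{equation}
If equality holds, then every interface is locally contained in a sphere or in a hyperplane. Moreover,
\begin{equation}\label{eq.cluster2}
\Ha^{N-2}(\sing\E)\le\frac{N-1}{2\sqrt3\,N}\sum_{i=1}^m\frac{P(E_i)^2}{|E_i|}.
\end{equation}
\end{thm}

\begin{proof}
We place the cluster in a large flat torus $\T$, and set
\[
p=\sum_ip_i\mathbf 1_{E_i},\qquad B=A-\frac p{N-1}\,I.
\]
By \eqref{eq.pressure} with $X(x)=x$, the trace of $B$ has integral zero. By \eqref{eq.pressure} with $X=\nabla\psi$, and by \eqref{eq.Q2}, $\int Q(B,\nabla^2\psi)=0$ for every $\psi\in C^\infty(\T)$. Hence Lemma \ref{lem.identity}, applied to $\rho_\eps*B$, gives
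\[
\int_\T\Big(Q(\rho_\eps*B)+\frac12|T_\eps|^2\Big)=0.
\]
Expanding by means of $Q(S,I)=\frac{N-1}2\tr S$, this becomes
\begin{equation}\label{eq.cluster3}
\int_\T\Big(Q(A_\eps)+\frac12|T_\eps|^2\Big)=\int\rho_\eps*\rho_\eps*p\,d\mu-\frac N{2(N-1)}\int_\T(\rho_\eps*p)^2.
\end{equation}
On the interface between $E_i$ and $E_j$, the function $\rho_\eps*\rho_\eps*p$ converges boundedly to $(p_i+p_j)/2$. So the right-hand side of \eqref{eq.cluster3} converges to one half of the right-hand side of \eqref{eq.cluster}. Now \eqref{eq.cluster} follows from Lemma \ref{lem.conc}. Maximizing each summand with respect to $p_i$ gives \eqref{eq.cluster2}.

Suppose that equality holds in \eqref{eq.cluster}. Then \eqref{eq.cluster3} and Lemma \ref{lem.conc} force $T_\eps\to0$ in $L^2$. As in the previous subsection, $B=\nabla^2u$ for some distribution $u$. Since $B$ is bounded from below, $u$ is semiconvex, and in particular continuous.

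Near a point of the interface between $E_i$ and $E_j$, the function $u$ agrees on the two sides with polynomials $u_i$ and $u_j$ whose Hessians are multiples of the identity. These polynomials are distinct, because $\nabla^2u$ has a singular part on the interface. By continuity, the interface lies in $\{u_i=u_j\}$, which is therefore a sphere or a hyperplane.
\end{proof}

\begin{remark}
Inequality \eqref{eq.cluster} is sharp in every dimension. Consider the standard double bubble made from two unit balls whose centers are at distance one, which is isoperimetric by \cite{FABHZ,HMRR,Re}. Let $S$ be the area of one spherical cap, and let $D$ be the area of the separating disc, whose radius is $\sqrt3/2$. Then
\[
p_i=N-1,\qquad P(E_i)=S+D,\qquad N|E_i|=S+\tfrac12D,
\]
and both sides of \eqref{eq.cluster} are equal to $(N-1)D$.
\end{remark}

\subsection{Intersections and necks}
Both theorems of the introduction carry information about smooth minimal hypersurfaces too. By Frankel's theorem \cite{Fr}, two closed minimal hypersurfaces must meet when $\Ric>0$. The next statement, in the spirit of B\'ezout's theorem, limits how much they can meet.

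\begin{cor}
Let $\Sigma_1,\Sigma_2$ be closed embedded minimal hypersurfaces, with areas $\m_1,\m_2$, in a closed connected manifold $M$ with $\Ric\ge0$. Let $\gamma$ be the angle between them along their intersection. Then
\[
\int_{\Sigma_1\cap\Sigma_2}\sin\gamma\,d\Ha^{N-2}\le\frac{2(N-1)}N\,\frac{\m_1\m_2}{|M|}.
\]
\end{cor}

\begin{proof}
Apply Theorem \ref{thm.main} to the sum of $\Sigma_1$ and $\Sigma_2$, taken with positive integer multiplicities $k$ and $l$. At a transversal intersection the polygon is a parallelogram of area $kl\sin\gamma$. Hence
\[
kl\int_{\Sigma_1\cap\Sigma_2}\sin\gamma\,d\Ha^{N-2}\le\frac{N-1}{2N}\,\frac{(k\m_1+l\m_2)^2}{|M|}.
\]
Divide by $kl$ and let $k/l\to\m_2/\m_1$.
\end{proof}

Our last consequence counts the places where a varifold is far from flat at {\it one} given scale, whereas the quantitative strata of \cite{CN,NV} require this at all larger scales as well. For instance, it bounds the number of catenoidal necks of a given size in a minimal hypersurface of given area.

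\begin{cor}
Let $V$ be as in Theorem \ref{thm.local}, and let $\delta>0$ and $0<r<1/4$. Let $Y$ be the set of points $z\in\spt V\cap B_{1/4}$ such that
\[
r^{1-N}\int_{B_r(z)}|P_y-P|^2\,d\mu(y)\ge\delta
\]
for every orthogonal projection $P$ on a hyperplane. Then $Y$ can be covered by at most $C(N,\Lambda)\,\m^2\delta^{-1}r^{2-N}$ balls of radius $2r$.
\end{cor}

\begin{proof}
Take a maximal family of disjoint balls $B_r(z_k)$ with $z_k\in Y$. The balls $B_{2r}(z_k)$ cover $Y$. By the monotonicity formula, $\mu(B_r(z_k))\ge c\,r^{N-1}$ with $c=c(N,\Lambda)>0$. So each set $B_r(z_k)\times B_r(z_k)$ contributes at least $c\,\delta\,r^{2N-2}$ to the left-hand side of \eqref{eq.tilt}, written with $2r$ in place of $r$. These sets are disjoint, and the bound on their number follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{All} W. K. Allard, {\it On the first variation of a varifold}, Ann. of Math. 95 (1972).

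\bibitem{Al} F. J. Almgren, {\it Existence and regularity almost everywhere of solutions to elliptic variational problems with constraints}, Mem. Amer. Math. Soc. 165 (1976).

\bibitem{BKM} K. B\"or\"oczky, G. Kert\'esz, E. Makai Jr., {\it The minimum area of a simple polygon with given side lengths}, Period. Math. Hungar. 39 (1999).

\bibitem{Br} K. A. Brakke, {\it The motion of a surface by its mean curvature}, Princeton University Press, 1978.

\bibitem{CN} J. Cheeger, A. Naber, {\it Quantitative stratification and the regularity of harmonic maps and minimal currents}, Comm. Pure Appl. Math. 66 (2013).

\bibitem{CW} H. I. Choi, A. N. Wang, {\it A first eigenvalue estimate for minimal hypersurfaces}, J. Differential Geom. 18 (1983).

\bibitem{CLM} M. Cicalese, G. P. Leonardi, F. Maggi, {\it Improved convergence theorems for bubble clusters I. The planar case}, Indiana Univ. Math. J. 65 (2016).

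\bibitem{CES} M. Colombo, N. Edelen, L. Spolaor, {\it The singular set of minimal surfaces near polyhedral cones}, J. Differential Geom. 120 (2022).

\bibitem{FABHZ} J. Foisy, M. Alfaro, J. Brock, N. Hodges, J. Zimba, {\it The standard double soap bubble in $\R^2$ uniquely minimizes perimeter}, Pacific J. Math. 159 (1993).

\bibitem{Fr} T. Frankel, {\it On the fundamental group of a compact minimal submanifold}, Ann. of Math. 83 (1966).

\bibitem{HMRR} M. Hutchings, F. Morgan, M. Ritor\'e, A. Ros, {\it Proof of the double bubble conjecture}, Ann. of Math. 155 (2002).

\bibitem{Ma} F. Maggi, {\it Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{Max} J. C. Maxwell, {\it On reciprocal figures and diagrams of forces}, Philos. Mag. 27 (1864).

\bibitem{Mem} Y. Memarian, {\it On the maximum number of vertices of minimal embedded graphs}, preprint, 2009.

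\bibitem{Men} U. Menne, {\it Second order rectifiability of integral varifolds of locally bounded first variation}, J. Geom. Anal. 23 (2013).

\bibitem{MZ} N. G. Meyers, W. P. Ziemer, {\it Integral inequalities of Poincar\'e and Wirtinger type for BV functions}, Amer. J. Math. 99 (1977).

\bibitem{NV} A. Naber, D. Valtorta, {\it The singular structure and regularity of stationary varifolds}, J. Eur. Math. Soc. 22 (2020).

\bibitem{NP} A. Nabutovsky, F. Parsch, {\it Geodesic nets: some examples and open problems}, arXiv:1904.00483.

\bibitem{Re} B. W. Reichardt, {\it Proof of the double bubble conjecture in $\R^n$}, J. Geom. Anal. 18 (2008).

\bibitem{Rei} R. C. Reilly, {\it Applications of the Hessian operator in a Riemannian manifold}, Indiana Univ. Math. J. 26 (1977).

\bibitem{Sch} R. Schneider, {\it Convex bodies: the Brunn--Minkowski theory}, second edition, Cambridge University Press, 2014.

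\bibitem{Se} D. Serre, {\it Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018); {\it Hard spheres dynamics: weak vs strong collisions}, Arch. Ration. Mech. Anal. 240 (2021).

\bibitem{SiBook} L. Simon, {\it Lectures on geometric measure theory}, Australian National University, 1983.

\bibitem{SiCyl} L. Simon, {\it Cylindrical tangent cones and the singular set of minimal submanifolds}, J. Differential Geom. 38 (1993).

\bibitem{Tar} L. Tartar, {\it Estimations fines des coefficients homog\'en\'eis\'es}, in: Ennio De Giorgi Colloquium, Pitman, 1985.

\bibitem{Ta} J. E. Taylor, {\it The structure of singularities in soap-bubble-like and soap-film-like minimal surfaces}, Ann. of Math. 103 (1976).

\end{thebibliography}

\end{document}
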